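# Stops and $E_T^{\rm miss}$: a floor under the missing momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for a stop nearly degenerate with its decay products rely on missing transverse momentum, which is usually estimated as the hadronic recoil times $m_\chi/m_{\tilde t}$. This estimate vanishes for a massless LSP. We show that the mean missing momentum is exactly $\rho$ times the transverse momentum of the stop pair, where $\rho$ is the mean fraction of the stop's rest energy taken by the LSP. For tree-level decay through a top quark, we prove that $\rho\ge0.04$ for every stop mass above $m_t$, every LSP mass and every choice of chiral couplings. We also determine the minimum of $\rho$ in the limit of small top width. It equals $0.245\,(\Gamma_t/m_t)^{1/3}$ and is approached by a spectrum slightly off the degeneracy line, with a massive LSP and mixed couplings. A lower bound on the integrated $E_T^{\rm miss}$ tail follows for any production mechanism. For heavy LSPs we obtain the threshold line shape in closed form. The results are analytic, and we do not derive a new mass limit.

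## I. Introduction

Naturalness favors a light scalar partner of the top quark. Its simplest decay, $\tilde t\to t^{(*)}\chi$, differs from an ordinary top only through the invisible lightest superpartner (LSP) $\chi$. It is therefore important to know how little momentum the LSP can carry. Throughout we write $M=m_{\tilde t}$ and $\Delta=M-m_t-m_\chi$.

Alves, Buckley, Fox, Lykken and Yu [1] argued that missing transverse momentum remains useful at $\Delta=0$, because finite widths and boosts keep it from vanishing. They estimated the width effect by replacing $\Delta$ with a width in the two-body momentum, which for a massless LSP gives a momentum of order $\Gamma_t$. From simulated shapes, with off-shell tops neglected at threshold, they projected a reach of 360 GeV on the degeneracy line.

Later work made the recoil the central tool. Hagiwara and Yamada [2], An and Wang [3], Macaluso, Park, Shih and Tweedie [4], and Jackson, Rogan and Santoni [5] developed searches around the threshold relation

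$$E_T^{\rm miss}\simeq\frac{m_\chi}{M}\,p_T^{\rm recoil}. \tag{1}$$

The experiments have since passed the projections of Ref. [1]. ATLAS excludes 300–630 GeV along the degeneracy line and up to 1.25 TeV for light LSPs [6], and CMS has closed the low-mass top corridor in the standard simplified model [7]. Equation (1), however, gives no signal as $m_\chi\to0$. Recoil is generally thought not to help in this stealth regime [8].

Off-shell tops are known to matter there [8–11]. The closest work to ours is that of Kilic and Tweedie [10]. They explained that three-body decays prevent the LSP momentum from being squeezed out, and that the missing momentum has a minimum somewhat above threshold. They then simulated four limiting coupling structures. To our knowledge, the minimum has not been bounded over all masses and couplings, and its dependence on $\Gamma_t$ has not been derived.

Our first result is that, on average, Eq. (1) becomes exact for any spectrum when $m_\chi/M$ is replaced by

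$$\rho=\langle E\rangle/M ,$$

where $E$ is the LSP energy in the stop rest frame. This step is elementary and extends the near-threshold expansion of Ref. [5].

Our second and main result is that $\rho$ cannot be tuned away. Take $m_t=172.5$ GeV and $m_W=80.4$ GeV. In the model of Section II, for $1.3\le\Gamma_t/{\rm GeV}\le2$,

$$\boxed{\rho\ge0.04\quad\text{for all }M\ge m_t,\text{ all }m_\chi,\text{ and all chiral couplings.}} \tag{2}$$

The infimum $\rho_{\min}$ over the same parameters obeys

$$\boxed{\rho_{\min}=\big(C+o(1)\big)\left(\frac{\Gamma_t}{m_t}\right)^{1/3}\quad(\Gamma_t\to0),\qquad C=0.245\ldots,} \tag{3}$$

with $C$ given in closed form in Eq. (21). For comparison, Eq. (1) gives zero in the worst case, and the estimate of Ref. [1] gives $\Gamma_t/m_t\simeq0.008$.

Section II derives the recoil relation and the LSP spectrum. Section III proves Eqs. (2) and (3). Section IV treats the shape of the signal for heavy LSPs, and Section V discusses the scope of the results.

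## II. Recoil and the LSP spectrum

We assume that the stop is narrow, so that production and decay factorize. We place no restriction on production, which may include any amount of QCD radiation. We consider hadronic top decays and identify the missing transverse momentum with the sum $\vec K$ of the two LSP transverse momenta.

### Mean missing momentum

Let $P_1,P_2$ be the stop momenta and $\vec q=\vec P_{1T}+\vec P_{2T}$. The rest of the event recoils with $-\vec q$. In the rest frame of stop $i$, the LSP has energy $E_i$ and momentum $\vec Q_i$.

Choose a transverse unit vector $\hat n$. In that rest frame, the four-vector $(0,\hat n)$ has a time component of magnitude $|\vec P_i\cdot\hat n|/M$. Its spatial part therefore has length $A_i=\sqrt{1+(\vec P_i\cdot\hat n)^2/M^2}$, along some direction $\hat n_i$. Hence

$$\vec K\cdot\hat n=\sum_{i=1}^2\left[\frac{E_i}{M}\,\vec P_i\cdot\hat n+A_i\,\vec Q_i\cdot\hat n_i\right]. \tag{4}$$

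A scalar decays isotropically, so the second term averages to zero. At fixed production kinematics,

$$\langle\vec K\rangle=\rho\,\vec q . \tag{5}$$

For any nondecreasing convex function $\phi$, Jensen's inequality now gives $\langle\phi(|\vec K|)\rangle\ge\langle\phi(\rho q)\rangle$. Taking $\phi(y)=(y-X)_+$, where $y_+=\max(y,0)$, we find for every $X\ge0$

$$\int_X^\infty dX'\,\sigma(E_T^{\rm miss}>X')\ \ge\ \rho\int_{X/\rho}^\infty dq'\,\sigma(q>q') . \tag{6}$$

Here $\rho$ can be replaced by any positive lower bound on it. Equations (5) and (6) survive any cut on production variables. They also survive any mismeasurement of $\vec K$ that has zero mean for a given true event.

### Decay through a virtual top

We compute $\tilde t\to bW\chi$ at tree level through top exchange, with $m_b=0$, an on-shell $W$ and a fixed-width top propagator. Other superpartners are omitted, as in the simplified model of Ref. [1]. The stop vertex is $V=y_LP_R+y_RP_L$, with arbitrary complex couplings.

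Let $k$ be the LSP momentum, $p=p_b+p_W$ and $s=p^2$. The $W$ polarization sum gives $[\not p_b+2(p_b\cdot p_W)\not p_W/m_W^2]P_L$. Integrating this over the $bW$ phase space gives a constant times

$$s\,h(m_W^2/s)\,\not pP_L,\qquad h(u)=(1-u)^2(1+2u).$$

The remaining trace is

$${\rm Tr}\big[(\not k-m_\chi)\bar V(\not p+m_t)\not pP_L(\not p+m_t)V\big]=2k\cdot p\,\big(s|y_L|^2+m_t^2|y_R|^2\big)-4m_\chi m_ts\,{\rm Re}(y_L^*y_R).$$

We introduce the dimensionless quantities

$$x=\frac EM,\quad r=\frac{m_\chi}M,\quad \tau=\frac{m_t^2}{M^2}\le1,\quad \omega=\frac{m_W^2}{m_t^2},\quad z=\frac{s}{M^2}=1+r^2-2x .$$

For the couplings we set $\alpha=|y_L|$, $\beta=\sqrt\tau\,|y_R|$ and $\eta=-\sqrt\tau\,{\rm Re}(y_L^*y_R)$. Their overall scale is irrelevant, so we take $\alpha^2+\beta^2=1$. Note that $|\eta|\le\alpha\beta$.

Including the phase-space factor $Q/M=\sqrt{x^2-r^2}$, the LSP spectrum is proportional to $v(x)B(x)$, where

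$$v=\sqrt{x^2-r^2}\;a_\tau(z)\,H,\qquad H=(x-r^2)(z\alpha^2+\beta^2)+2rz\eta, \tag{7}$$

$$B=\frac1{(x-x_0)^2+\gamma^2},\qquad x_0=\frac{1+r^2-\tau}2\ge0,\qquad\gamma=\frac{\tau\Gamma_t}{2m_t}. \tag{8}$$

Here $a_\tau(z)=z\,h(\omega\tau/z)/h(\omega\tau)$ for $z\ge\omega\tau$, and $a_\tau=0$ otherwise. We set $v=0$ for $x<r$. The slope $\rho$ is the mean of $x$ with weight $vB$.

We need two properties of $a_\tau$. Both follow because

$$-\frac{d\ln h}{d\ln u}=\frac{6u^2}{(1-u)(1+2u)} \tag{9}$$

is positive and increasing on $0<u<1$. First, $a_\tau$ is nondecreasing in $z$. Second, $a_1(z)\le a_\tau(z)\le1$ for $z\le1$.

We also use Chebyshev's integral inequality, in the form of a *reweighting rule*: multiplying a weight by a nonnegative, nondecreasing function of $x$ cannot lower the mean of $x$.

### The exactly degenerate point

The following integrals will supply our constants:

$$F_n(Z)=\int_\omega^Zz^{n+1}h(\omega/z)\,dz .$$

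With $\ell=\ln(Z/\omega)$, they are

$$\begin{aligned}
F_0&=\tfrac12Z^2+\tfrac32\omega^2-2\omega^3/Z-3\omega^2\ell,\\
F_1&=\tfrac13Z^3-3\omega^2Z+\tfrac83\omega^3+2\omega^3\ell,\\
F_2&=\tfrac14Z^4-\tfrac32\omega^2Z^2+2\omega^3Z-\tfrac34\omega^4 .
\end{aligned}$$

For $\omega=0.217237$, we have $h(\omega)=0.878928$ and

| $Z$ | $F_0$ | $F_1$ | $F_2$ |
|---|---|---|---|
| 1 | 0.33413 | 0.25040 | 0.19805 |
| 0.9 | 0.25177 | 0.17206 | 0.12347 |

Consider $M=m_t$ and $m_\chi=0$. The weight is then $a_1(z)(z\alpha^2+\beta^2)$ times $x^2/(x^2+\gamma^2)$. The last factor is increasing, so dropping it gives a lower bound on $\rho$. The resulting mean lies between its values for the two pure chiralities,

$$\tfrac12(1-F_2/F_1)=0.1045,\qquad\tfrac12(1-F_1/F_0)=0.1253\qquad(Z=1).$$

The mean LSP energy at this point thus exceeds 17.9 GeV for *any* top width. The vanishing phase space and matrix element cancel the top pole, so the substitution $\Delta\to\Gamma_t$ fails. The smallest $\rho$ lies elsewhere.

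## III. Minimum of the missing momentum

Raising $M$ above threshold restores the top pole, which suppresses the hard three-body decays. It also gives the LSP more energy in two-body decays. The floor comes from this competition.

Fix a trial value $0<\rho_0\le0.04$. We seek a condition ensuring that

$$\mathcal N=\int(x-\rho_0)\,vB\,dx\ \ge\ 0 , \tag{10}$$

which is equivalent to $\rho\ge\rho_0$.

### Reduction of the parameter space

If $r\ge\rho_0$, the bound follows from $E\ge m_\chi$. This includes all spectra for which the on-shell $W$ channel is closed, since these have $r>1/2$. We therefore take $r<\rho_0$.

If $\eta<0$, the ratio of $H$ to its value at $\eta=0$ is

$$1-\frac{2r|\eta|}{x-r^2}\,\frac{z}{z\alpha^2+\beta^2}.$$

It is nonnegative, being a ratio of squared amplitudes, and it is nondecreasing in $x$. By the reweighting rule, it suffices to consider $\eta\ge0$.

Next suppose that $x_0\ge\rho_0$. On $r<x\le2\rho_0$ we have $z\ge0.84$ and $\omega\tau/z<0.26$. Equation (9) then gives $d\ln a_\tau/d\ln z<1.37$. Each term of $H$ is a nonnegative nondecreasing function times either $1$ or $z$, so $d\ln H/dx\ge-2/z$. Therefore

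$$\frac{d\ln v}{dx}\ge\frac1{2\rho_0}-\frac{2(1.37+1)}{0.84}>0 .$$

Pair each $x\in[0,\rho_0]$ with $x'=2\rho_0-x$. We have just shown that $v(x')\ge v(x)$. Also $B(x')\ge B(x)$, because $x'$ is at least as close to $x_0$ as $x$ is. The interval $[0,2\rho_0]$ thus contributes nonnegatively to $\mathcal N$, as does the rest of the range. This settles the case $x_0\ge\rho_0$.

We are left with

$$r<\rho_0,\qquad0\le x_0<\rho_0,\qquad0\le\eta\le\alpha\beta .$$

Since $\tau=1+r^2-2x_0$, it follows that

$$\gamma_0\equiv(1-2\rho_0)\frac{\Gamma_t}{2m_t}\le\gamma\le\frac{\Gamma_t}{2m_t}.$$

Write $\mathcal N=\mathcal N_+-\mathcal N_-$, where the two terms come from $x>\rho_0$ and $x<\rho_0$.

### Hard LSPs

For $x>\rho_0$ we have $B\ge1/(x^2+\gamma^2)$ and $z\ge1-2x$. Dropping the nonnegative interference term gives

$$vB\ge\sqrt{1-\frac{r^2}{x^2}}\left(1-\frac{r^2}x\right)\frac{x^2}{x^2+\gamma^2}\;g(x),\qquad g(x)=a_1(1-2x)\big[(1-2x)\alpha^2+\beta^2\big].$$

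The first three factors lie in $[0,1]$. Their product is therefore at least one minus the sum of their deficits from one. We bound each deficit after multiplying it by $x-\rho_0$.

With $w=\rho_0/x$, the first is at most

$$\rho_0\,\frac{w(1-w)}{1+\sqrt{1-w^2}}\le\rho_0\,\frac{w(1-w)}{2-w^2}\le\frac{\rho_0}6,$$

where the last step uses $5w^2-6w+2>0$. The second is at most $\rho_0^2$. The third is at most $\gamma^2(x-\rho_0)/x^2\le\gamma^2/(4\rho_0)$.

Now choose any $\xi<(1-\omega)/2$ with

$$\xi\ge\frac76\rho_0+\rho_0^2+\frac{\Gamma_t^2}{16m_t^2\rho_0}. \tag{11}$$

Then

$$\mathcal N_+\ge\int(x-\xi)_+\,g(x)\,dx=\alpha^2J_L+\beta^2J_R, \tag{12}$$

where

$$J_L(\xi)=\frac{ZF_1(Z)-F_2(Z)}{4h(\omega)},\qquad J_R(\xi)=\frac{ZF_0(Z)-F_1(Z)}{4h(\omega)},\qquad Z=1-2\xi . \tag{13}$$

### Soft LSPs

For $r\le x\le\rho_0$, set $w=r/x$. Since $z\le1$ and $a_\tau\le1$,

$$v\le x^2\sqrt{1-w^2}\,(1+2w\alpha\beta). \tag{14}$$

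To compare this with Eq. (12), we show that for all $w\in[0,1]$ and all couplings

$$\sqrt{1-w^2}\;\frac{\alpha^2+\beta^2+2w\alpha\beta}{\alpha^2J_L+\beta^2J_R}\le\frac{3\sqrt3}{4J_*},\qquad J_*\equiv\frac{4(J_LJ_R)^{3/2}}{(J_L+J_R)^2}. \tag{15}$$

The maximum of the fraction over $(\alpha,\beta)$ is the larger eigenvalue of

$$\begin{pmatrix}1/J_L&w/\sqrt{J_LJ_R}\\w/\sqrt{J_LJ_R}&1/J_R\end{pmatrix}.$$

This eigenvalue is $(S+\zeta)/(2J_LJ_R)$, where $S=J_L+J_R$ and $\zeta^2=(J_R-J_L)^2+4w^2J_LJ_R$. Also $1-w^2=(S^2-\zeta^2)/(4J_LJ_R)$. The left side of Eq. (15) is thus at most

$$\frac{(S+\zeta)\sqrt{S^2-\zeta^2}}{4(J_LJ_R)^{3/2}} .$$

The numerator has its maximum, $3\sqrt3S^2/4$, at $\zeta=S/2$. This proves Eq. (15). Equality is reached, with $\alpha,\beta\ge0$ and $w<1$, whenever $|J_R-J_L|\le S/2$.

Finally, $(\rho_0-x)x^2\le4\rho_0^3/27$. The integral of $B$ over an interval of length $\rho_0$ is at most $(2/\gamma)\arctan(\rho_0/2\gamma)$, which decreases with $\gamma$. Combining these facts with Eqs. (14) and (15),

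$$\mathcal N_-\le\frac{2\rho_0^3}{3\sqrt3\,\gamma_0}\arctan\!\left(\frac{\rho_0}{2\gamma_0}\right)\frac{\alpha^2J_L+\beta^2J_R}{J_*}. \tag{16}$$

The couplings cancel between Eqs. (12) and (16). We conclude that $\rho\ge\rho_0$ throughout the parameter space, provided that

$$\frac{2\rho_0^3}{3\sqrt3\,\gamma_0}\arctan\!\left(\frac{\rho_0}{2\gamma_0}\right)\le J_*(\xi). \tag{17}$$

### Bounds at the physical width

Take $\rho_0=0.04$. For $\Gamma_t\le2$ GeV the right side of Eq. (11) is below $0.0485$, so we may use $\xi=0.05$. Equation (13) gives

$$J_L=0.00893,\qquad J_R=0.01551,\qquad J_*=0.0109 .$$

The left side of Eq. (17) decreases with $\Gamma_t$. At $\Gamma_t=1.3$ GeV, we have $\gamma_0=0.003467$ and the arctangent equals $1.3992$. The left side is then $0.00994$, which is below $J_*$. This proves Eq. (2).

An explicit spectrum shows that the bound is not far from optimal. Take $\Gamma_t=1.5$ GeV, close to the tree-level value, with $m_\chi=0$, $\beta=0$ and $\tau=0.92$. Then $x_0=0.04$ and $\gamma=0.004$.

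The factor $h(\omega\tau/z)$, extended by zero, is nonincreasing in $x$. Removing it can only raise the mean, and leaves the weight $x^2(1-2x)^2B$ on $[0,\frac12]$. In terms of $d=x-0.04$,

$$x^2(1-2x)^2=0.00135424+0.061824\,d+0.5584\,d^2-3.36\,d^3+4d^4 .$$

The elementary integrals $\int d^{\,j}B\,dx$ for $j=0,\dots,5$ are $758.31$, $2.4374$, $0.48787$, $0.10496$, $0.032459$ and $0.011191$. They give $\rho\le0.04+0.02778/1.2272$. At this width, therefore,

$$0.04\le\rho_{\min}<0.063 . \tag{18}$$

### The cube-root law

Now let $\Gamma_t\to0$ at fixed $m_t$ and $m_W$. At $\xi=0$,

$$J_L=0.01489,\qquad J_R=0.02382,\qquad J_*=0.01783,$$

and the condition for equality in Eq. (15) holds. Define

$$\rho_*^3=\frac{3\sqrt3\,J_*(0)}{2\pi}\,\frac{\Gamma_t}{m_t}. \tag{19}$$

For the lower bound, take $\rho_0=(1-\epsilon)\rho_*$ with fixed $0<\epsilon<1$. Equation (11) allows $\xi\to0$, while the left side of Eq. (17) tends to $(1-\epsilon)^3J_*(0)$. Thus $\rho_{\min}\ge(1-\epsilon)\rho_*$ for all sufficiently small $\Gamma_t$.

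For the upper bound, choose $w,\alpha,\beta$ that saturate Eq. (15) at $\xi=0$. Set $\eta=\alpha\beta$, $x_0=2\rho_*/3$ and $r=wx_0$. Then $\gamma$ is of order $x_0^3$. We estimate the two integrals in

$$\rho=x_0+\frac{\int(x-x_0)\,vB\,dx}{\int vB\,dx}.$$

In the denominator, keep only $|x-x_0|<x_0^2$. This window is much wider than $\gamma$, and $v$ is asymptotically constant across it. Hence

$$\int vB\,dx\ge(1-o(1))\,\frac\pi\gamma\,x_0^2\sqrt{1-w^2}\,(1+2w\alpha\beta).$$

In the numerator, drop the negative part and use $v\le2x^2\le4(x-x_0)^2+4x_0^2$. The range $x_0<x<\sqrt{x_0}$ contributes at most $2x_0+2x_0^2\ln(1+x_0/\gamma^2)$, which tends to zero. On $x>\sqrt{x_0}$ the integrand is bounded by $4x$ and tends pointwise to $xg(x)$. By dominated convergence, the numerator is at most $\alpha^2J_L+\beta^2J_R+o(1)$.

Using equality in Eq. (15),

$$\rho\le x_0+(1+o(1))\frac{4\gamma J_*}{3\sqrt3\,\pi x_0^2}=\left(\frac23+\frac13+o(1)\right)\rho_* . \tag{20}$$

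The two bounds agree. This proves Eq. (3), with

$$C=\left[\frac{6\sqrt3\,(J_LJ_R)^{3/2}}{\pi(J_L+J_R)^2}\right]^{1/3}_{\xi=0}=0.245\ldots \tag{21}$$

The optimal mass ratio is $w=0.456$. For $\Gamma_t=1.4$ GeV, the leading-order formulas give $\rho_*\simeq0.049$ at $M\simeq178$ GeV and $m_\chi\simeq3$ GeV. In the small-width limit, a scan restricted to massless LSPs or to pure chiralities misses the minimum.

## IV. Shape of the signal at threshold

For heavy LSPs the mean is large, and the spread about it becomes the quantity of interest. Define

$$U=\vec K\cdot\hat q-\frac{m_\chi}M\,q .$$

The ratio $U/q$ is the deviation from $m_\chi/M$ of a laboratory-frame version of $R_{\rm ISR}$ [5]. We take $\Gamma_t\to0$ with $m_\chi>0$ and $\Delta/\Gamma_t$ fixed. We assume $y_L\ne y_R$, so that $H$ is nonzero at threshold.

Let $\mu$ be the reduced mass of the top and LSP. Then

$$s-m_t^2=2m_t\left(\Delta-\frac{Q^2}{2\mu}\right)+O(\Delta^2+Q^4).$$

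Momenta $Q\sim\sqrt{\mu\Gamma_t}$ contribute a weight of order $\Gamma_t^{-1/2}$, while momenta above any fixed cutoff contribute a bounded weight. Below a small cutoff, the integrand in $Q'=Q/\sqrt{\mu\Gamma_t}$ is bounded by a multiple of $Q'^2/(1+Q'^4)$. Dominated convergence then gives the limiting distribution

$$\frac{d^3Q}{|Q^2-\kappa^2|^2},\qquad\kappa=\kappa_1+i\kappa_2=\sqrt{2\mu(\Delta+i\Gamma_t/2)},\qquad\kappa_{1,2}>0 .$$

This single-decay distribution is Eq. (8) of Ref. [2]. It is also the squared free Green function familiar from the $t\bar t$ threshold [12]. We now convolve the two decays.

The distribution is proportional to ${\rm Im}\,(Q^2-\kappa^2)^{-1}$, and the Fourier transform of $(Q^2-\kappa^2)^{-1}$ is proportional to $e^{i\kappa b}/b$. The normalized characteristic function is therefore

$$e^{-\kappa_2b}\,\frac{\sin\kappa_1b}{\kappa_1b}.$$

In Eq. (4), the terms containing $E_i-m_\chi$ are of order $\Gamma_t$ and drop out on the scale $\sqrt{\mu\Gamma_t}$. At fixed stop momenta, with $\hat n=\hat q$, the limit is

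$$\langle e^{ibU}\rangle=e^{-\lambda|b|}\prod_{i=1}^2\frac{\sin(\kappa_1A_ib)}{\kappa_1A_ib},\qquad\lambda=\kappa_2(A_1+A_2). \tag{22}$$

This describes two uniform distributions convolved with a Lorentzian of half-width $\lambda$. To invert it, define

$$G(U)=\frac1\pi\left[U\arctan\frac U\lambda-\frac\lambda2\ln\left(1+\frac{U^2}{\lambda^2}\right)\right],$$

whose second derivative is that Lorentzian. Each uniform convolution acts as a finite difference. With $c_\pm=\kappa_1(A_1\pm A_2)$, the density is

$$f(U)=\frac{G(U+c_+)+G(U-c_+)-G(U+c_-)-G(U-c_-)}{4\kappa_1^2A_1A_2}. \tag{23}$$

This formula interpolates between a trapezoid far above threshold and a Lorentzian far below it. Its wings fall as $\lambda/(\pi U^2)$, although at finite width they are eventually cut off by phase space.

On the degeneracy line, $\kappa_1=\kappa_2=\sqrt{\mu\Gamma_t/2}$. For $M=700$ GeV and $\Gamma_t=1.4$ GeV, this gives $\lambda\ge19$ GeV before any detector effects. Equation (23) is a limiting result, and we have not bounded its corrections at the physical width.

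## V. Conclusion

Reference [1] argued, from estimates and simulation, that degenerate stops retain missing momentum. We have proved a quantitative version that holds for all $M\ge m_t$, all LSP masses and all chiral couplings. The mean missing momentum is at least 4% of the stop-pair transverse momentum, which is 20 GeV for a recoil of 500 GeV. The smallest possible fraction scales as the cube root of the top width, with a constant that we have determined exactly. Equation (6) converts this into a bound on the $E_T^{\rm miss}$ tail that requires only the stop-pair $p_T$ spectrum.

These statements have definite limits. The floor is a tree-level result for top-mediated decay, and QCD corrections to the decay or additional exchanged superpartners could change its value. Cuts on the decay products can break the isotropy behind Eq. (5). Neutrinos and biased jet measurements also correlate missing momentum with recoil in the background. If stops make up 10% of a sample, their guaranteed contribution to the slope is 0.4%, so using the floor would require calibration at the per-mille level.

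For these reasons we claim no exclusion beyond those of ATLAS and CMS [6,7]. Those searches already cover the location of the minimum at the nominal cross section and branching ratio. The floor holds for any production rate, and it shows that no choice of masses or chiral couplings can remove the recoil signal.
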